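\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_0^{1,p}}
\newcommand{\E}{E_{\alpha,\beta}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\title{On the sharp remainder in the Weyl law for the $p$-Laplacian\\ and nodal solutions of $(p,q)$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the variational eigenvalues of the Dirichlet $p$-Laplacian in $\Omega\subset\R^N$ defined by the cohomological index, for all $p>1$ and $N\ge2$. If $\Omega$ is a polyhedron, we prove that the number of eigenvalues below $\mu^p$ equals $c_p|\Omega|\mu^N+O(\mu^{N-1})$, a remainder of the same order as in the linear theory. If $\partial\Omega$ is piecewise smooth, we obtain this remainder for the number of eigenvalues between $\mu^p$ and $(\mu+t)^p$, uniformly in $t\le\mu^\vartheta$, $\vartheta<1$, and lose only a factor $\log\log\mu$ in the total count. The proofs use a linear transplantation of test functions by a map which is expanding outside a sparse set. As an application, we give a Weyl-type lower bound for the number of sign-changing solutions of $-\Delta_pu-\Delta_qu=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$.
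\end{abstract}

\section{Introduction}

This paper deals with the distribution of large eigenvalues of the problem
\begin{equation*}\tag{$EV;p,\lambda$}
-\Delta_pu=\lambda|u|^{p-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation*}
and with its consequences for the two-parameter problem
\begin{equation*}\tag{$GEV;\alpha,\beta$}
-\Delta_pu-\Delta_qu=\alpha|u|^{p-2}u+\beta|u|^{q-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation*}
Here $\Omega\subset\R^N$ is a bounded open set, $N\ge2$, $1<q<p<\infty$, and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$.

Bobkov and Tanaka \cite{BT16,BT23} found regions of the $(\alpha,\beta)$-plane in which $(GEV;\alpha,\beta)$ has nodal (sign-changing) solutions. These regions are expressed through the variational eigenvalues of the two operators. In one dimension the $p$th roots of the eigenvalues of $-\Delta_p$ form an arithmetic progression. In higher dimensions no such formula is available for $p\ne2$, even in a cube, and one has to rely on asymptotics.

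The number of variational eigenvalues below $\mu^p$ has the order $\mu^N$, as shown by Garc\'ia Azorero and Peral \cite{GP} and by Friedlander \cite{F}, who conjectured a Weyl law. Following ideas of Gromov \cite{G} and of Liokumovich, Marques and Neves \cite{LMN}, Mazurowski \cite{M} proved that this number is $(c_p+o(1))|\Omega|\mu^N$ for the eigenvalues defined by the cohomological index. Bobkov \cite{B} recently obtained the analogous law for the Dr\'abek--Robinson eigenvalues. Both proofs rest on a superadditivity argument, which gives no rate of convergence.

For $p=2$ the size of the remainder is a classical subject. Courant \cite{C} bounded it by $O(\mu^{N-1}\log\mu)$. The logarithm was removed for polygons and polyhedra in \cite{BB,Fe}, and for smooth domains in \cite{S}; see the survey \cite{I}. These works use the explicit spectrum of a cube or the kernels of linear equations associated with the Laplacian, and neither tool exists for $p\neq2$.

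Our aim is to reach the remainder $O(\mu^{N-1})$ for every $p>1$ by a purely variational method.

\subsection{Notations and preliminaries}

The letter $C$ denotes positive constants, which may always depend on $N$ and $p$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $B_R$ for the open ball of radius $R$ centered at the origin, and $\sigma(-\Delta_p)$ for the set of all eigenvalues of $(EV;p,\lambda)$. A \emph{convex polytope} is a bounded nonempty intersection of finitely many open half-spaces.

Let $\ind A$ be the $\mathbb{Z}_2$-cohomological index \cite{FR} of a symmetric subset $A\not\ni0$ of a Banach space. It is positive on nonempty sets and has the following properties.
\begin{itemize}
\item[(I1)] If there is an odd continuous map $A\to B$, then $\ind A\le\ind B$. Moreover, $\ind(\R^n\setminus\{0\})=n$.
\item[(I2)] If $A$ and $B$ are both open or both closed, then $\ind(A\cup B)\le\ind A+\ind B$.
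\item[(I3)] The index of an open set is the supremum of the indices of its compact symmetric subsets.
\item[(I4)] Let $A$ be a compact symmetric subset of a sphere centered at $0$, and $D=\{tu:u\in A,\ 0\le t\le1\}$. If $f\in C(D,\R)$ is even, $f(0)<0$, and $f>0$ on $A$, then $\ind f^{-1}(0)\ge\ind A$.
\end{itemize}
For (I1), (I2) and the piercing property (I4), see \cite[Proposition~2.12]{PAO} and \cite[Section~4]{M}. Property (I3) holds because the index of an open set can be computed in singular cohomology, where a nonzero class is detected by a cycle with compact support.

The numbers
\[
\lambda_k(p):=\inf\Big\{\max_{u\in A}\frac{\|\nabla u\|_p^p}{\|u\|_p^p}:\ A\subset\W(\Omega)\setminus\{0\}\text{ compact and symmetric},\ \ind A\ge k\Big\}
\]
form an unbounded sequence in $\sigma(-\Delta_p)$, see \cite[Theorem~4.6]{PAO}. For $p=2$ it is the usual spectrum. We study the counting function
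\[
n_p(\mu):=\#\{k:\ \lambda_k(p)<\mu^p\}.
\]
For a bounded open set $U$ put $H_U(u):=\int_U(|\nabla u|^p-|u|^p)\,dx$ and
\[
\Dir(U):=\ind\{u\in\W(U):H_U(u)<0\},\qquad \Neu(U):=\ind\{u\in W^{1,p}(U):H_U(u)<0\}.
\]
Both quantities are invariant under isometries, and $\Dir(U)\le\Neu(U)$. By (I3) and scaling,
\[
n_p(\mu)=\Dir(\mu\Omega).
\]
Accordingly, $\Neu(\mu\Omega)$ is the Neumann counting function of $\Omega$. We will use the nonlinear Dirichlet--Neumann bracketing of \cite{G,M} in the following form.

\begin{lemma}\label{lem:br}
Let $U,U_1,\dots,U_n$ be bounded open sets, with $U_1,\dots,U_n$ pairwise disjoint.
\begin{itemize}
\item[{\rm(i)}] If all $U_j\subset U$, then $\sum_j\Dir(U_j)\le\Dir(U)$. Equality holds if $U=\bigcup_jU_j$.
\item[{\rm(ii)}] If $|U\setminus\bigcup_jU_j|=0$, then $\Dir(U)\le\sum_j\Neu(U_j)$. If also all $U_j\subset U$, then $\Neu(U)\le\sum_j\Neu(U_j)$.
\end{itemize}
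\end{lemma}

The first inequality is \cite[Proposition~5.2]{M}, whose proof uses no regularity of the sets. The other assertions follow from (I1) and (I2), since $H_U(u)<0$ forces $H_{U_j}(u)<0$ for some $j$.

If $K$ is a bounded convex open set, then (see Lemma~\ref{lem:poin})
\begin{equation}\label{eq:poin}
\int_K|u|^p\,dx\le2^N(\diam K)^p\int_K|\nabla u|^p\,dx\quad\text{for } u\in W^{1,p}(K)\text{ with }\int_Ku\,dx=0.
\end{equation}
We fix $\eta\in(0,\log2]$ such that
\begin{equation}\label{eq:eta}
2^{N+1}(p+1)\eta^p\le1.
\end{equation}
Applying (I1) to $u\mapsto\int_Ku\,dx$, we see that $\Neu(K)\le1$ if $\diam K\le\eta$. Hence, by Lemma~\ref{lem:br}, $\Dir(U)$ is always finite, and the Weyl constant
\begin{equation}\label{eq:cp}
c_p:=\sup_{L\ge1}L^{-N}\Dir\big((0,L)^N\big)
\end{equation}
belongs to $(0,\infty)$. It depends only on $N$ and $p$.

\subsection{Main results}

We call $\Omega$ a \emph{polyhedron} if it contains finitely many pairwise disjoint convex polytopes which fill it up to a null set.

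\begin{theorem}\label{thm:poly}
Let $p>1$ and let $\Omega$ be a polyhedron. Then there is $C>0$ such that
\[
\big|\,n_p(\mu)-c_p|\Omega|\mu^N\big|\le C\mu^{N-1}\quad\text{for all }\mu\ge1.
\]
The same estimate holds for the Neumann counting function.
\end{theorem}

In terms of the eigenvalues, this reads
\[
\lambda_k(p)^{1/p}=\Big(\frac{k}{c_p|\Omega|}\Big)^{1/N}+O(1).
\]
The order of the remainder in Theorem~\ref{thm:poly} is optimal for every $p$: already in a cube, the Dirichlet and Neumann remainders cannot both be $o(\mu^{N-1})$, see Lemma~\ref{lem:opt}.

Let $\kappa\in(0,1]$. We say that $\partial\Omega$ is \emph{piecewise $C^{1,\kappa}$} if it is contained in finitely many sets, each congruent to the graph of a $C^{1,\kappa}$-function over a closed ball of $\R^{N-1}$.

\begin{theorem}\label{thm:smooth}
Let $p>1$ and let $\partial\Omega$ be piecewise $C^{1,\kappa}$.
\begin{itemize}
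\item[{\rm(i)}] For every $\vartheta\in(0,1)$ there is $C>0$ such that, for all $\mu\ge1$ and $0\le t\le\mu^\vartheta$,
\[
\big|\,n_p(\mu+t)-n_p(\mu)-c_p|\Omega|\big((\mu+t)^N-\mu^N\big)\big|\le C\mu^{N-1}.
\]
\item[{\rm(ii)}] $n_p(\mu)=c_p|\Omega|\mu^N+O(\mu^{N-1}\log\log\mu)$ as $\mu\to\infty$.
\end{itemize}
\end{theorem}

Thus the Weyl asymptotics holds in windows whose length $t$ tends to infinity arbitrarily slowly. Taking for $t$ first a large constant and then $t=1$, we obtain
\[
\lambda_{k+1}(p)^{1/p}-\lambda_k(p)^{1/p}\le C,\qquad \#\{j:\ \lambda_j(p)=\lambda_k(p)\}\le Ck^{1-1/N}.
\]

For rough boundaries we extend to all $p$ the linear estimates of Courant \cite{C} and Lapidus \cite{L}. The case $d=N-1$ below includes all Lipschitz domains.

\begin{theorem}\label{thm:rough}
Let $p>1$ and $d\in[N-1,N)$. Assume that $|\{x\in\R^N:\dist(x,\partial\Omega)<s\}|=O(s^{N-d})$ as $s\to0$. Then $n_p(\mu)-c_p|\Omega|\mu^N$ is $O(\mu^{N-1}\log\mu)$ if $d=N-1$, and $O(\mu^d)$ if $d>N-1$.
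\end{theorem}

We turn to $(GEV;\alpha,\beta)$. Its solutions are the critical points in $\W(\Omega)$ of
\[
\E(u):=\frac1p\big(\|\nabla u\|_p^p-\alpha\|u\|_p^p\big)+\frac1q\big(\|\nabla u\|_q^q-\beta\|u\|_q^q\big).
\]

\begin{theorem}\label{thm:pq}
Let $\Omega$ be a domain of class $C^2$. There is $C>0$ with the following property. For every $\alpha\ge C$ and almost every $\beta\ge C$, the problem $(GEV;\alpha,\beta)$ has at least
\[
|\Omega|\,\big|c_p\alpha^{N/p}-c_q\beta^{N/q}\big|-C\mu^{N-1}\log\log\mu,\qquad\mu:=\alpha^{1/p}+\beta^{1/q},
\]
pairs $\pm u$ of nodal solutions, whose energy has the sign of $c_p\alpha^{N/p}-c_q\beta^{N/q}$. If $\alpha\notin\sigma(-\Delta_p)$, this holds for every $\beta\ge C$.
\end{theorem}

Consequently, for large $\alpha$ and $\beta$, and apart from a null set, nodal solutions can be absent only in the strip
\[
\big|c_p^{1/N}\alpha^{1/p}-c_q^{1/N}\beta^{1/q}\big|\le C\log\log\mu.
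\]

We do not know what happens inside this strip, nor whether the factor $\log\log\mu$ in Theorem~\ref{thm:smooth}~(ii) can be removed. Our proofs need both halves of Lemma~\ref{lem:br}, so they do not apply to the Krasnosel'skii or the Dr\'abek--Robinson eigenvalues, between which $\lambda_k(p)$ lies.

Section~\ref{sec:comp} contains the main step: removing a piecewise flat layer changes the counting function by at most a multiple of the area of the layer. In Section~\ref{sec:large} we combine this with dissection arguments. Section~\ref{sec:pq} provides critical points of $\E$, and the theorems are proved in Section~\ref{sec:proofs}. Three elementary facts are placed in Appendix~\ref{app}.

\section{Comparison of Dirichlet and Neumann problems}\label{sec:comp}

Let $m\in\mathbb{N}$ and $L\ge1$. A \emph{plate} is a set congruent to $[-L,L]^{N-1}\times[-m,m]$.

We want to make a test function vanish on a plate without increasing $H$, at the price of $O(L^{N-1})$ linear conditions. A cut-off alone leaves a positive error, which decays exponentially with the distance to the plate. We absorb this error by expanding the surrounding space at a polynomially decaying rate, in the spirit of Morawetz multipliers \cite{Mo}. A bounded displacement cannot expand the tangential directions everywhere at a rate independent of $L$. We therefore allow compression along ``fences'' orthogonal to the plate, and cut the function off there as well. At height $y$ the fences are $y^{6/5}$ apart, so their total area is $O(L^{N-1})$.

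\subsection{An expanding vector field}

\begin{lemma}\label{lem:field}
Let $\tau\in(0,1)$. For every plate $S$ there exist a compact set $\Sigma\supset S$, a smooth vector field $X$, and a smooth function $g\ge0$ with the following properties, where the constants depend on $m$ and $\tau$ but not on $L$.
\begin{itemize}
\item[{\rm(i)}] $|X|+|DX|+g\le C$ in $\R^N$, and $X$, $g$ vanish outside the ball of radius $(\sqrt N+1)L$ about the center of $S$.
\item[{\rm(ii)}] At every point with $\dist(x,\Sigma)>1$ we have
\[
DX\,\xi\cdot\xi\ge(g-CL^{-m})|\xi|^2\ \text{ for all }\xi\in\R^N,\qquad |D^2X|+|\nabla g|\le\tau g+CL^{-m}.
\]
\item[{\rm(iii)}] For every $A>0$, the set of points satisfying
\begin{equation}\label{eq:bad}
\dist(x,\Sigma)\le A-\log\big(g(x)+L^{-m}\big)
\end{equation}
can be covered by $C_AL^{N-1}$ unit cubes.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $S=[-L,L]^{N-1}\times[-m,m]$. Write $y=x_N$ and $\langle y\rangle=(1+y^2)^{1/2}$. Choose a smooth $\theta\ge0$ supported in $[1/2,2]$ such that $\sum_{j\ge0}\theta(2^{-j}s)=1$ for $s\ge1$.

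Put $a_j=2^{6j/5}$. Let $Z_j$ be the convolution of the sawtooth function $s\mapsto s-a_j\lfloor s/a_j\rfloor$ with a fixed mollifier supported in $[-1,1]$. Then
\[
|Z_j|+|Z_j'|+|Z_j''|\le Ca_j,\qquad Z_j'(s)=1\ \text{ if }\dist(s,a_j\mathbb{Z})>1.
\]
Define $g^0:=\langle y\rangle^{-2m-3/2}$ and a smooth vector field $X^0$ by
\[
X^0_i:=2|y|^{-2m-3/2}\sum_{j\ge0}\theta(2^{-j}|y|)\,Z_j(x_i)\quad(i<N),\qquad X^0_N:=-y\langle y\rangle^{-2m-1}.
\]
Since $a_j\le C|y|^{6/5}$ on the support of the $j$th term, we have
\begin{equation}\label{eq:crude}
|X^0|+|DX^0|+|D^2X^0|+g^0+|\nabla g^0|\le C\langle y\rangle^{-2m}\quad\text{in }\R^N.
\end{equation}

Consider the box $\mathcal B=[-L,L]^{N-1}\times[-\sqrt L,\sqrt L]$, and denote by $\Lambda$ the union of its faces parallel to the $y$-axis. Take a smooth $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|+|D^2\zeta|\le C$, equal to $1$ on $\mathcal B$ and supported in the unit neighborhood of $\mathcal B$. Set $X:=\zeta X^0$ and $g:=\zeta g^0$. Then (i) holds. Finally, introduce the fences
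\[
F_j:=\{x\in\mathcal B:\ 2^{j-1}\le|y|\le2^{j+1},\ x_i\in a_j\mathbb{Z}\text{ for some }i<N\}
\]
and put
\[
\Sigma:=\Sigma_0\cup\Lambda\cup\bigcup_{j\ge0}F_j,\qquad\Sigma_0:=[-L,L]^{N-1}\times[-Y,Y],
\]
where $Y\ge m$ will be chosen independently of $L$.

(ii) Let $\dist(x,\Sigma)>1$. If $x\notin\mathcal B$ and $|y|\le\sqrt L$, then $\dist(x,\mathcal B)=\dist(x,\Lambda)>1$, so $X$ and $g$ vanish near $x$. If $|y|>\sqrt L$, the claim follows from \eqref{eq:crude}.

Let now $x\in\mathcal B$. Then $|y|>Y$. Moreover, $\dist(x_i,a_j\mathbb{Z})>1$ whenever $i<N$ and $2^{j-1}\le|y|\le2^{j+1}$, since otherwise a segment of length at most $1$ would join $x$ to $F_j\cup\Lambda$. Therefore, for $i,k<N$ and $Y$ large,
\[
\partial_kX_i=2|y|^{-2m-3/2}\delta_{ik},\quad|\partial_yX_i|\le C|y|^{-2m-13/10},\quad\partial_kX_N=0,\quad\partial_yX_N\ge|y|^{-2m-1},
\]
with $C$ independent of $Y$. Writing $\xi=(\xi',\xi_N)$ and using Young's inequality, we obtain for large $Y$
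\begin{align*}
|y|^{2m}DX\,\xi\cdot\xi&\ge2|y|^{-3/2}|\xi'|^2-C|y|^{-13/10}|\xi'||\xi_N|+|y|^{-1}\xi_N^2\\
&\ge|y|^{-3/2}|\xi'|^2+\big(|y|^{-1}-C|y|^{-11/10}\big)\xi_N^2\ \ge\ |y|^{-3/2}|\xi|^2.
\end{align*}
Hence $DX\,\xi\cdot\xi\ge g|\xi|^2$. The only second derivatives of $X$ which may be nonzero at $x$ are
\[
\partial_y\partial_iX_i=O(|y|^{-2m-5/2}),\qquad\partial_y^2X_i=O(|y|^{-2m-23/10}),\qquad\partial_y^2X_N=O(|y|^{-2m-2}).
\]
Thus $|D^2X|+|\nabla g|\le CY^{-1/2}g\le\tau g$ for large $Y$. We fix such a $Y$.

(iii) Let $x$ satisfy \eqref{eq:bad}, and let $z\in\Sigma$ be a nearest point to $x$. Then $|x-z|\le A+m\log L$. If $x\notin\mathcal B$ and $|y|\le\sqrt L$, we can take $z\in\Lambda$. The points within distance $A+m\log L$ of $\Lambda$ are covered by
\[
C_AL^{N-2}\sqrt L\,\log(2L)\le C_AL^{N-1}
\]
unit cubes.

It remains to consider the case where $z\notin\Lambda$ and either $x\in\mathcal B$ or $|y|>\sqrt L$. Then $g(x)+L^{-m}\ge\langle y\rangle^{-2m-2}$, and so
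\[
|x-z|\le A+(2m+2)\log\big(\langle z_N\rangle+|x-z|\big).
\]
This gives $|x-z|\le C_A\log(2+|z_N|)$. Hence $x$ lies within distance $C_A$ of $\Sigma_0$, or within distance $C_A(j+1)$ of some $F_j$. The first neighborhood is covered by $C_AL^{N-1}$ unit cubes.

If $F_j\ne\emptyset$, then $2^{j-1}\le\sqrt L$, whence $a_j\le CL$. So $F_j$ consists of at most $CL/a_j$ rectangles, each having $N-2$ sides of length $2L$ and one side of length at most $2^{j+1}$. The neighborhoods of all the fences are therefore covered by
\[
C_A\sum_{j\ge0}\frac L{a_j}\,L^{N-2}\,2^j(j+1)=C_AL^{N-1}\sum_{j\ge0}(j+1)2^{-j/5}
\]
unit cubes, and the series converges.
\end{proof}

\subsection{Removal of a thin layer}

\begin{proposition}\label{prop:cut}
Let $P\subset B_{L^m}$ be a convex open set, let $U\subset P$ be open, and put
\[
U_*:=\{x\in U:\ \dist(x,\partial U)\ge1\}.
\]
Let $S_1,\dots,S_n$ be plates such that any ball of radius $L$ contains the centers of at most $m$ of them. Let $\mathcal X$ be a closed subspace of $W^{1,p}(P)$ whose elements vanish a.e.\ outside $U_*\cup S_1\cup\dots\cup S_n$. Then
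\[
\ind\{u\in\mathcal X:\ H_P(u)<0\}\le\Dir(U)+CnL^{N-1},
\]
where $C$ depends only on $N$, $p$, and $m$.
\end{proposition}

\begin{proof}
We will construct a bounded linear operator $T\colon\mathcal X\to\W(U)$ and a closed subspace $V\subset\mathcal X$ such that
\begin{equation}\label{eq:goal}
\operatorname{codim}V\le CnL^{N-1},\qquad H_U(Tu)\le H_P(u)\quad\text{for all }u\in V.
\end{equation}
This is sufficient. Indeed, let $\pi$ be a bounded projection of $\mathcal X$ onto $V$. The set $\{H_P<0\}$ is covered by the open sets $\{H_P(\pi u)<0\}$ and $\{u\ne\pi u\}$. By (I1), applied to $T\pi$ and $\mathrm{id}-\pi$, their indices are at most $\Dir(U)$ and $\operatorname{codim}V$, and (I2) completes the argument.

\textbf{Step 1. The diffeomorphism.} There is $C_N\ge1$ such that $|\nabla\log\det D\Phi|\le C_N|D^2\Phi|$ for every smooth map $\Phi$ with $|D\Phi-I|\le1/2$. Apply Lemma~\ref{lem:field} with $\tau=1/(2C_N)$ to each $S_i$, and put
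\[
X=\sum_iX^{(i)},\qquad g=\sum_ig^{(i)},\qquad\Sigma=\bigcup_i\Sigma^{(i)},\qquad d(x)=\dist(x,\Sigma).
\]
Only a bounded number of terms is nonzero near any point. Hence the inequalities in (i) and (ii) of the lemma hold for $X$, $g$, $\Sigma$ with a constant $C_1=C_1(N,m)\ge1$. Define
\[
\delta:=C_1\tau^{-1}L^{-m},\qquad\Phi(x):=x+\varepsilon\big(X(x)+2\delta x\big),\qquad\gamma:=\varepsilon(g+\delta).
\]
We fix $\varepsilon=\varepsilon(N,m)\in(0,1)$ so small that $|D\Phi-I|\le1/2$ and $\gamma\le1$ in $\R^N$, and $|\Phi(x)-x|<1$ in $B_{L^m}$. Then $\Phi$ is a diffeomorphism of $\R^N$. On the set $\{d>1\}$ we have $D\Phi\,\xi\cdot\xi\ge(1+\gamma)|\xi|^2$ and $|D^2\Phi|+|\nabla\gamma|\le\tau\gamma$. Consequently, with $\rho:=\big((1+\gamma)/\det D\Phi\big)^{1/p}$,
\begin{equation}\label{eq:exp}
|(D\Phi)^{-1}|\le\frac1{1+\gamma},\qquad|\nabla\log\rho|\le\frac\gamma2\qquad\text{on }\{d>1\},
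\end{equation}
where the norm of a matrix is the operator norm.

\textbf{Step 2. The operator and the subspace.} Let $b:=\min\{1,e^{1-d}\}$. The function $\log b$ is $1$-Lipschitz, so $|\nabla b|\le b$ a.e. For $u\in\mathcal X$ set
\[
w:=(1-b)u,\qquad Tu:=(\rho w)\circ\Phi^{-1}.
\]
The function $w$ vanishes on $\{d\le1\}$, and this set contains the plates. Thus $w$ vanishes outside the compact set $U_*$, and we extend it by zero to $\R^N$. Since $\Phi(U_*)$ is a compact subset of $U$, the operator $T$ maps $\mathcal X$ boundedly into $\W(U)$.

Put $\varepsilon_0:=2^{-p-1}/(p+1)$ and $\mathcal E:=\{b>\varepsilon_0\gamma\}$. Note that $\gamma\ge\varepsilon(g^{(i)}+L^{-m})$ for every $i$. If $x\in\mathcal E$ and $d(x)=\dist(x,\Sigma^{(i)})$, then $x$ satisfies \eqref{eq:bad} for the $i$th plate, with $A=1-\log(\varepsilon_0\varepsilon)$. Hence $\mathcal E$ is covered by $CnL^{N-1}$ unit cubes.

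Take a grid of open cubes of diameter $\eta$, and let $\mathcal K$ be the family of nonempty sets $P\cap Q$, where $Q$ is a grid cube meeting $\mathcal E$. These sets are convex and disjoint, they cover $P\cap\mathcal E$ up to a null set, and $\#\mathcal K\le CnL^{N-1}$. We define
\[
V:=\Big\{u\in\mathcal X:\ \int_Ku\,dx=0\text{ for all }K\in\mathcal K\Big\}.
\]

\textbf{Step 3. The loss from the cut-off.} Let $u\in V$. Since $|\nabla w|\le(1-b)|\nabla u|+b|u|$, convexity gives $|\nabla w|^p\le(1-b)|\nabla u|^p+b|u|^p$. Also, $|w|^p\ge(1-pb)|u|^p$. Therefore
\[
H_P(w)\le H_P(u)+\int_Pb\big((p+1)|u|^p-|\nabla u|^p\big)\,dx.
\]
For $K\in\mathcal K$ we have $\sup_Kb\le2\inf_Kb$, so the last integral taken over $K$ is nonpositive by \eqref{eq:poin} and \eqref{eq:eta}. At almost every remaining point of $P$ we have $b\le\varepsilon_0\gamma\le1/2$, and hence $(p+1)b|u|^p\le(p+1)\varepsilon_02^p\gamma|w|^p=\gamma|w|^p/2$. Thus
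\begin{equation}\label{eq:loss}
H_P(w)\le H_P(u)+\frac12\int_P\gamma|w|^p\,dx.
\end{equation}

\textbf{Step 4. The gain from the expansion.} A change of variables gives
\[
\int_U|Tu|^p\,dx=\int_P(1+\gamma)|w|^p\,dx.
\]
Since $w$ and $\nabla w$ vanish a.e.\ on $\{d\le1\}$, we may use \eqref{eq:exp}. Together with convexity, it yields
\[
\int_U|\nabla Tu|^p\,dx\le\int_P(1+\gamma)\Big(\frac{|\nabla w|+\gamma|w|/2}{1+\gamma}\Big)^pdx\le\int_P\big(|\nabla w|^p+2^{-p}\gamma|w|^p\big)\,dx.
\]
Hence $H_U(Tu)\le H_P(w)-\frac12\int_P\gamma|w|^p\,dx$. Combining this with \eqref{eq:loss}, we obtain \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:DN}
If $P$ is a convex polytope with at most $m$ facets, then
\[
\Neu(P)\le\Dir(P)+C(1+\diam P)^{N-1},
\]
where $C$ depends only on $N$, $p$, and $m$.
\end{corollary}

\begin{proof}
Let $L=1+\diam P$, and translate $P$ into $B_L$. The points of $P$ within distance $1$ of $\partial P$ are covered by at most $m$ plates, one for each facet. Apply Proposition~\ref{prop:cut} with $U=P$ and $\mathcal X=W^{1,p}(P)$.
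\end{proof}

\section{Counting functions of large sets}\label{sec:large}

\subsection{Convex polytopes}

It will be important that the constant in the next estimate does not deteriorate for thin polytopes.

\begin{proposition}\label{prop:poly}
If $P$ is a convex polytope with at most $m$ facets, then
\[
c_p|P|-C(\diam P)^{N-1}\le\Dir(P)\le\Neu(P)\le c_p|P|+C(1+\diam P)^{N-1},
\]
where $C$ depends only on $N$, $p$, and $m$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Parallelepipeds and their halves.} We start with P\'olya's tiling argument \cite{P}. Let $\Pi$ be a parallelepiped and $L\ge1$. As $k\to\infty$, the cube $(0,kL)^N$ is covered up to a null set by $(1+o(1))(kL)^N/|\Pi|$ disjoint translates of $\Pi$. By Lemma~\ref{lem:br},
\[
k^N\Dir\big((0,L)^N\big)\le\Dir\big((0,kL)^N\big)\le(1+o(1))\frac{(kL)^N}{|\Pi|}\,\Neu(\Pi).
\]
Hence $\Neu(\Pi)\ge c_p|\Pi|$. A hyperplane through the center of $\Pi$ cuts it into two congruent halves, so $\Neu(\Pi)\le2\Neu(\Pi')$ for either half $\Pi'$. Thus, for $P=\Pi$ and for $P=\Pi'$ we have $\Neu(P)\ge c_p|P|$, and then
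\begin{equation}\label{eq:low}
\Dir(P)\ge c_p|P|-C(\diam P)^{N-1}.
\end{equation}
Indeed, \eqref{eq:low} follows from Corollary~\ref{cor:DN} if $\diam P\ge1$, and from $|P|\le(\diam P)^{N-1}$ otherwise.

\textbf{Step 2. Simplices.} Any simplex $P$ is the image of $\Delta=\{1>x_1>\dots>x_N>0\}$ under an affine map $\Psi$, and the columns of $D\Psi$ are edges of $P$. Call a dyadic cube $Q=2^{-j}(k+(0,1)^N)\subset(0,1)^N$, $k\in\mathbb{Z}^N$, \emph{simple} if $k_i=k_{i+1}$ for at most one $i$. In this case $\Psi(Q\cap\Delta)$ is empty or is one of the sets from Step 1, and its diameter is at most $N2^{-j}\diam P$.

There are at most $C2^{j(N-2)}$ non-simple cubes of side $2^{-j}$. Therefore the maximal simple cubes fill $(0,1)^N$ up to a null set, and at most $C2^{j(N-2)}$ of them have side $2^{-j}$. Applying Lemma~\ref{lem:br}~(i) to finite subfamilies and passing to the limit, we get
\[
\Dir(P)\ge c_p|P|-C\sum_{j\ge0}2^{j(N-2)}\big(2^{-j}\diam P\big)^{N-1}.
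\]
The series converges, so \eqref{eq:low} holds for all simplices.

\textbf{Step 3. General polytopes.} The polytope $P$ can be triangulated into a number of simplices bounded in terms of $N$ and $m$. This gives \eqref{eq:low}. Next, let $Q\supset P$ be an open cube of side $1+\diam P$. Up to a null set, $Q\setminus P$ is a disjoint union of at most $m$ convex polytopes $P_i$, each with at most $m+2N$ facets. By \eqref{eq:cp} and \eqref{eq:low},
\[
\Dir(P)\le\Dir(Q)-\sum_i\Dir(P_i)\le c_p|P|+C(1+\diam P)^{N-1}.
\]
The bound for $\Neu(P)$ now follows from Corollary~\ref{cor:DN}.
\end{proof}

\begin{corollary}\label{cor:cover}
Let a bounded open set $G$ be covered up to a null set by finitely many disjoint convex polytopes $P_i$ with at most $m$ facets. Assume that $P_i$ lies in a cube of side $s_i\ge1$, and that $P_i\cap\partial G=\emptyset$ whenever $s_i>1$. Then
\[
\big|\,\Dir(G)-c_p|G|\,\big|\le C(N,p,m)\sum_is_i^{N-1}.
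\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:br}, $\sum_{P_i\subset G}\Dir(P_i)\le\Dir(G)\le\sum_{P_i\cap G\ne\emptyset}\Neu(P_i)$. A polytope which appears only in the second sum meets $\partial G$, so its volume is at most $1$. It remains to apply Proposition~\ref{prop:poly}.
\end{proof}

\subsection{Piecewise smooth boundaries}

Let $\Q_\ell$ be the grid of closed cubes $\ell(k+[0,1]^N)$, $k\in\mathbb{Z}^N$. Fix $\kappa\in(0,1]$ and $M\in\mathbb{N}$; constants in this subsection may depend on both. We call a compact set $\Gamma\subset B_{MR}$ \emph{flat at scale} $R\ge2$ if for every $\ell\in[1,R]$ the following hold:
\begin{itemize}
\item[(F1)] $\Gamma$ meets at most $M(R/\ell)^{N-1}$ cubes of $\Q_\ell$;
\item[(F2)] for each such cube $Q$ there is a union $\Pi_Q$ of at most $M$ hyperplanes such that $\dist(x,\Pi_Q)\le M\ell(\ell/R)^\kappa$ for all $x\in\Gamma\cap Q$.
\end{itemize}
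In the next two lemmas, $\Gamma$ is flat at scale $R$, and $G$ is a bounded open set with $\partial G\subset\Gamma$.

\begin{lemma}\label{lem:remove}
We have $0\le\Dir(G)-\Dir(G\setminus\Gamma)\le CR^{N-1}$.
\end{lemma}

\begin{proof}
The first inequality is clear. Let $\ell=R^{\kappa/(1+\kappa)}$, so that $\ell(\ell/R)^\kappa=1$, and let $L=(\sqrt N+1)\ell$. Consider a cube $Q\in\Q_\ell$ meeting $\Gamma$, and a hyperplane of $\Pi_Q$ within distance $M$ of $Q$. Take a plate lying along this hyperplane and centered at the projection of the center of $Q$.

By (F1), we obtain $n\le C(R/L)^{N-1}$ plates. By (F2), they cover the unit neighborhood of $\Gamma$ if $m\ge M+1$. Each center is within distance $CL$ of the corresponding cube. Hence we can choose $m=m(N,M,\kappa)$ so that any ball of radius $L$ contains at most $m$ centers and $MR\le L^m$. Since $\partial(G\setminus\Gamma)\subset\Gamma$, Proposition~\ref{prop:cut} applies with $P=B_{MR}$, $U=G\setminus\Gamma$, and $\mathcal X=\W(G)$.
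\end{proof}

\begin{lemma}\label{lem:levels}
Let $\ell_0\in[1,R/2]$ be a power of $2$, and assume that $\dist(x,\Gamma)\le M\ell_0$ for all $x\in G$. Then
\[
\big|\,\Dir(G)-c_p|G|\,\big|\le CR^{N-1}\Big(1+\log\frac{\log R}{\log(R/\ell_0)}\Big).
\]
\end{lemma}

\begin{proof}
As long as $\ell_j>1$, let $\ell_{j+1}$ be the largest power of $2$ not exceeding $\max\{1,\ell_j(\ell_j/R)^\kappa\}$. This sequence decreases and stops at some $\ell_J=1$. For $j<J$ we have $1/R<\ell_j/R\le(\ell_0/R)^{(1+\kappa)^j}$, whence
\[
J\le1+C\log\frac{\log R}{\log(R/\ell_0)}.
\]

Let $T_0$ be the union of the cubes of $\Q_{\ell_0}$ which meet $G\cup\Gamma$. For $1\le j\le J$ put
\[
T_j:=\bigcup_{Q\in\Q_{\ell_{j-1}},\ Q\cap\Gamma\ne\emptyset}\big\{x\in Q:\ \dist(x,\Pi_Q)\le(2M+\sqrt N)\ell_j\big\}.
\]
Since $\ell_{j-1}(\ell_{j-1}/R)^\kappa\le2\ell_j$, property (F2) shows that $T_j$ contains every cube of $\Q_{\ell_j}$ which meets $\Gamma$. Therefore $\Gamma\subset T_J\subset\dots\subset T_0$. Each set in the union defining $T_j$ meets at most $C(\ell_{j-1}/\ell_j)^{N-1}$ cubes of $\Q_{\ell_j}$. Using (F1), and for $j=0$ the assumption on $G$, we see that $T_j$ meets at most $C(R/\ell_j)^{N-1}$ cubes of $\Q_{\ell_j}$.

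Put $T_{J+1}:=\emptyset$. In the interior of a cube of $\Q_{\ell_j}$, the boundaries of $T_j$ and $T_{j+1}$ lie on at most $4M$ hyperplanes. Hence, up to a null set, $T_j\setminus T_{j+1}$ is a disjoint union of at most $C(R/\ell_j)^{N-1}$ convex polytopes contained in it. Each has at most $2N+4M$ facets and lies in a cube of side $\ell_j$. For $j<J$ these polytopes do not meet $\Gamma\supset\partial G$. Applying Corollary~\ref{cor:cover} to all of them, $0\le j\le J$, we obtain the bound $C(J+1)R^{N-1}$.
\end{proof}

\section{Solutions with prescribed sign of energy}\label{sec:pq}

In this section $\Omega$ is a $C^2$-domain and $W:=\W(\Omega)$. We combine the classical symmetric minimax classes \cite{R} with Struwe's monotonicity trick, cf.\ \cite{J}. Under a nonresonance assumption, a counterpart of (i) for the Krasnosel'skii eigenvalues was proved in \cite{BT23}.

\begin{proposition}\label{prop:pq}
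Let $\alpha>0$. For almost every $\beta>0$, and for every $\beta>0$ if $\alpha\notin\sigma(-\Delta_p)$, the functional $\E$ has
\begin{itemize}
\item[{\rm(i)}] at least $\#\{k:\lambda_k(p)>\alpha,\ \lambda_k(q)<\beta\}$ pairs of critical points with $\E<0$;
\item[{\rm(ii)}] at least $\#\{k:\lambda_k(p)<\alpha,\ \lambda_k(q)>\beta\}$ pairs of critical points with $\E>0$.
\end{itemize}
\end{proposition}

\begin{proof}
By the compactness of the embedding $W\subset L^p(\Omega)$,
\begin{equation}\label{eq:ehr}
\|\nabla u\|_p^p-\alpha\|u\|_p^p\ge\tfrac12\|\nabla u\|_p^p-C_\alpha\|u\|_q^p\quad\text{for all }u\in W.
\end{equation}

\textbf{Step 1. Negative levels.} Let $\mathcal F_k^-$ be the class of compact symmetric sets $A\subset W\setminus\{0\}$ with $\ind A\ge k$, and let $e_k^-(\beta):=\inf_{A\in\mathcal F_k^-}\max_A\E$. Assume that $\lambda_k(p)>\alpha$. Every $A\in\mathcal F_k^-$ meets the set $\{\|\nabla u\|_p^p\ge\lambda_k(p)\|u\|_p^p\}$, on which $\E$ is bounded from below because $q<p$. So $e_k^-(\beta)$ is finite.

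If also $\lambda_k(q)<\beta$, there is a compact symmetric subset of $W_0^{1,q}(\Omega)$ of index at least $k$ on which $\|\nabla u\|_q^q<\beta\|u\|_q^q$. By a partition of unity, the identity on this set is uniformly approximated by continuous maps $f$ into finite-dimensional subspaces of $C_0^\infty(\Omega)$. Replacing $f(u)$ by $(f(u)-f(-u))/2$ and using (I1), we find $A\in\mathcal F_k^-$ on which the same inequality holds. Then $\E<0$ on $tA$ for small $t>0$, and so $e_k^-(\beta)<0$.

\textbf{Step 2. Positive levels.} Assume that $n:=\#\{k:\lambda_k(p)<\alpha\}\ge1$. There is a compact symmetric set $A_0$ with $\ind A_0\ge n$ on which $\|\nabla u\|_p^p<\alpha\|u\|_p^p$. After rescaling, $A_0$ lies on a sphere of so large a radius $r_0$ that $\E\le E_{\alpha,0}<0$ on $A_0$ for all $\beta>0$. Put $D:=\{tu:u\in A_0,\ 0\le t\le1\}$.

For $k\le n$ let $\mathcal F_k^+$ consist of the sets $h(\overline{D\setminus Y})$, where $h\in C(D,W)$ is odd, $h=\mathrm{id}$ on $A_0$, and $Y\subset D\setminus\{0\}$ is a compact symmetric set with $\ind Y\le n-k$. These sets contain $0$, so $e_k^+(\beta):=\inf_{A\in\mathcal F_k^+}\max_A\E$ is finite.

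Let $\lambda_k(q)>\beta$ and $0<r<r_0$. By (I4), the set $\{v\in D:\|\nabla h(v)\|_p=r\}$ has index at least $n$. By (I2) and (I1), the intersection of any $A\in\mathcal F_k^+$ with the sphere of radius $r$ has index at least $k$. So it contains a point with $\|\nabla u\|_q^q\ge\lambda_k(q)\|u\|_q^q$. At this point $\|u\|_q\le Cr$, and \eqref{eq:ehr} gives
\[
\E(u)\ge\frac{r^p}{2p}-\frac{C_\alpha}p\|u\|_q^p+\frac{\lambda_k(q)-\beta}q\|u\|_q^q\ge\frac{r^p}{2p}
\]
for small $r$. Thus $e_k^+(\beta)>0$.

\textbf{Step 3. Compactness.} Bounded Palais--Smale sequences of $\E$ are relatively compact, and the full Palais--Smale condition holds if $\alpha\notin\sigma(-\Delta_p)$, see \cite[Lemma~3.4 and Remark~3.5]{BT16}.

Let $\alpha\in\sigma(-\Delta_p)$. The countably many finite functions $e_k^\pm$ from Steps 1 and 2 are nonincreasing, so at almost every $\beta$ all of them are differentiable. Fix such a $\beta$ and one of the levels $e=e_k^\pm(\beta)$. Take $\delta_j\downarrow0$. There are $A_j\in\mathcal F_k^\pm$ and $C'>0$ with
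\[
\max_{A_j}\E\le\max_{A_j}E_{\alpha,\beta-\delta_j}\le e+C'\delta_j.
\]
If $u\in A_j$ and $\E(u)\ge e-\delta_j$, then $\delta_j\|u\|_q^q/q=E_{\alpha,\beta-\delta_j}(u)-\E(u)\le(C'+1)\delta_j$. By \eqref{eq:ehr}, all such $u$ lie in a fixed ball $\mathcal S\subset W$ centered at $0$.

If $\alpha\notin\sigma(-\Delta_p)$, we take any $\beta>0$, any minimizing sequence $A_j$, and $\mathcal S=W$.

\textbf{Step 4. Conclusion.} Let $k$ be counted in (i) or (ii), so that $e\ne0$. We may assume that the set $K_e$ of critical points at the level $e$ is finite, since otherwise there is nothing to prove. Let $\mathcal O$ be the union of small open balls of equal radii about its points. Then $\ind\overline{\mathcal O}\le1$.

By Step 3 and the deformation lemma \cite[Lemma~2.3]{W}, used with an odd pseudo-gradient field, there are $\varepsilon>0$ and an odd homeomorphism $\psi$ of $W$ with the following properties. It does not increase $\E$, it is the identity where $|\E-e|\ge|e|$, and it maps $(\mathcal S\setminus\mathcal O)\cap\{\E\le e+\varepsilon\}$ into $\{\E\le e-\varepsilon\}$. In particular, $\psi$ preserves the minimax classes of the given sign, and
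\[
\E<e\quad\text{on }\psi(A_j\setminus\mathcal O)\text{ for large }j.
\]
If $K_e=\emptyset$, this contradicts the definition of $e$. So $e$ is a critical value.

Moreover, for $k\ge2$ the set $A_j\setminus\mathcal O$ contains an element of $\mathcal F_{k-1}^\pm$ by (I2); in the positive case one replaces $Y$ by $Y\cup h^{-1}(\overline{\mathcal O})$. Hence $e_{k-1}^\pm(\beta)<e_k^\pm(\beta)$, and the critical values obtained are distinct.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $P_1,\dots,P_n$ be disjoint convex polytopes filling $\Omega$. By Lemma~\ref{lem:br},
\[
\sum_i\Dir(\mu P_i)\le\Dir(\mu\Omega)\le\Neu(\mu\Omega)\le\sum_i\Neu(\mu P_i).
\]
Both sums equal $c_p|\Omega|\mu^N+O(\mu^{N-1})$ by Proposition~\ref{prop:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
It suffices to consider large $\mu$. For $0\le t\le\mu$ put $U=\mu\Omega$, $U'=(\mu+t)\Omega$, and $\Gamma=\partial U\cup\partial U'$. A $C^{1,\kappa}$-graph over a closed ball meets $O(s^{1-N})$ cubes of a grid of side $s\le1$, and in each of them it stays within distance $O(s^{1+\kappa})$ of a tangent hyperplane. Hence $|\Gamma|=0$, and $\Gamma$ is flat at scale $\mu$ with some $M=M(\Omega)$, which we may enlarge.

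(i) Put $G_0=U\cap U'$, $G=U\setminus\overline{U'}$, and $G'=U'\setminus\overline U$. These open sets are disjoint, $U\setminus\Gamma=G_0\cup G$, and $U'\setminus\Gamma=G_0\cup G'$. By Lemmas~\ref{lem:remove} and \ref{lem:br}~(i),
\[
n_p(\mu+t)-n_p(\mu)=\Dir(U')-\Dir(U)=\Dir(G')-\Dir(G)+O(\mu^{N-1}).
\]
The dilation taking $U$ to $U'$ moves the points of $U$ by at most $Ct$. So every point of $G\cup G'$ is within distance $Ct$ of $\Gamma$. For $t\le\mu^\vartheta$ we apply Lemma~\ref{lem:levels} to $G$ and $G'$ with $R=\mu$ and $\ell_0\in(\mu^\vartheta/2,\mu^\vartheta]$. Since $\log R/\log(R/\ell_0)\le1/(1-\vartheta)$, we get
\[
\Dir(G')-\Dir(G)=c_p\big(|G'|-|G|\big)+O(\mu^{N-1})=c_p\big(|U'|-|U|\big)+O(\mu^{N-1}).
\]

(ii) Apply Lemma~\ref{lem:levels} to $U$ with $R=\mu$ and $\ell_0\in(\mu/4,\mu/2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
We use Courant's dyadic decomposition. Take the maximal closed dyadic cubes of side at least $2$ contained in $\mu\Omega$, together with the remaining cubes of $\Q_1$ which meet $\mu\Omega$. The parent of each chosen cube meets $\partial(\mu\Omega)$. Hence at most $C(\mu/\ell)^d$ chosen cubes have side $\ell$, and $\ell\le C\mu$. Applying Corollary~\ref{cor:cover} to their interiors, we obtain
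\[
\big|\,n_p(\mu)-c_p|\Omega|\mu^N\big|\le C\mu^d\sum_{1\le2^j\le C\mu}2^{j(N-1-d)},
\]
which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pq}]
The numbers in (i) and (ii) of Proposition~\ref{prop:pq} are at least
\[
n_q(\beta^{1/q})-n_p(\alpha^{1/p}+1)\qquad\text{and}\qquad n_p(\alpha^{1/p})-n_q(\beta^{1/q}+1),
\]
respectively. Theorem~\ref{thm:smooth}~(ii), applied with the exponents $p$ and $q$, gives the stated bound. For large $\alpha$ and $\beta$, all these solutions change sign by Lemma~\ref{lem:sign}.
\end{proof}

\appendix
\section{Auxiliary facts}\label{app}

\begin{lemma}\label{lem:poin}
The inequality \eqref{eq:poin} holds for every bounded convex open set $K$.
\end{lemma}

\begin{proof}
We recall the standard argument. By density, we may assume that $u$ is smooth in $K$. Since $u$ has zero mean, Jensen's inequality gives
\[
\int_K|u|^p\,dx\le\frac1{|K|}\iint_{K\times K}|u(x)-u(z)|^p\,dx\,dz\le\frac{(\diam K)^p}{|K|}\int_0^1\!\!\iint_{K\times K}|\nabla u(tx+(1-t)z)|^p\,dx\,dz\,dt.
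\]
Changing the variable $x$ if $t\ge1/2$, and $z$ if $t<1/2$, we bound the inner integral by $2^N|K|\int_K|\nabla u|^p\,dx$.
\end{proof}

\begin{lemma}\label{lem:opt}
Let $\delta=N^{-1/p}$. Then $\Dir((0,L+2\delta)^N)\le\Neu((0,L)^N)$ for all $L>0$. Consequently, $\Dir((0,L)^N)$ and $\Neu((0,L)^N)$ cannot both equal $c_pL^N+o(L^{N-1})$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $Q=(0,L)^N$, $Q'=(-\delta,L+\delta)^N$, and $u\in\W(Q')$. Up to a null set, $Q'\setminus Q$ is the union of $2N$ slabs of thickness $\delta$ adjacent to the faces of $Q'$, and each point lies in at most $N$ of them. On each slab, $\int|u|^p\,dx\le\delta^p\int|\nabla u|^p\,dx$. Since $N\delta^p=1$, we get $H_Q(u)\le H_{Q'}(u)$, and the first claim follows from (I1). The second one holds because $(L+2\delta)^N-L^N\ge2N\delta L^{N-1}$.
\end{proof}

The last fact is known from \cite{BT15}. We include a short proof.

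\begin{lemma}\label{lem:sign}
Let $\Omega$ be a $C^2$-domain. If $\min\{\alpha,\beta\}$ is large enough, then every nontrivial solution of $(GEV;\alpha,\beta)$ changes sign.
\end{lemma}

\begin{proof}
Let $u\ge0$ be a nontrivial solution. Then $u\in C^1(\Omega)$ and $u>0$ in $\Omega$, see \cite[Remark~1]{BT15}. Fix a nonzero $\varphi\in C_0^\infty(\Omega)$ with $0\le\varphi\le1$, and put $f(s)=s^{p-1}+s^{q-1}$. Testing the equation with $\varphi^p/f(u)$ and using $sf'(s)\ge(q-1)f(s)$, we get
\[
\min\{\alpha,\beta\}\int_\Omega\varphi^p\,dx\le\int_\Omega\frac{f(|\nabla u|)}{f(u)}\,\varphi^{p-1}\Big(p|\nabla\varphi|-(q-1)\varphi\frac{|\nabla u|}u\Big)dx.
\]
The integrand can be positive only where $|\nabla u|\le C_0u/\varphi$, with $C_0=1+p\|\nabla\varphi\|_\infty/(q-1)$. At such points $f(|\nabla u|)\le(C_0/\varphi)^{p-1}f(u)$. So the right-hand side is at most $pC_0^{p-1}\|\nabla\varphi\|_1$, which bounds $\min\{\alpha,\beta\}$.
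\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BB} P.~B.~Bailey, F.~H.~Brownell, Removal of the log factor in the asymptotic estimates of polygonal membrane eigenvalues, J. Math. Anal. Appl. 4 (1962), 212--239.

\bibitem{B} V.~Bobkov, On Pleijel-type nodal domain bounds for the $p$-Laplacian, arXiv:2606.31305.

\bibitem{BT15} V.~Bobkov, M.~Tanaka, On positive solutions for $(p,q)$-Laplace equations with two parameters, Calc. Var. Partial Differential Equations 54 (2015), 3277--3301.

\bibitem{BT16} V.~Bobkov, M.~Tanaka, On sign-changing solutions for $(p,q)$-Laplace equations with two parameters, arXiv:1606.06092.

\bibitem{BT23} V.~Bobkov, M.~Tanaka, Abstract multiplicity results for $(p,q)$-Laplace equations with two parameters, arXiv:2308.16581.

\bibitem{C} R.~Courant, \"Uber die Eigenwerte bei den Differentialgleichungen der mathematischen Physik, Math. Z. 7 (1920), 1--57.

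\bibitem{FR} E.~R.~Fadell, P.~H.~Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, Invent. Math. 45 (1978), 139--174.

\bibitem{Fe} B.~V.~Fedosov, Asymptotic formulae for eigenvalues of the Laplace operator for a polyhedron, Dokl. Akad. Nauk SSSR 157 (1964), 536--538.

\bibitem{F} L.~Friedlander, Asymptotic behaviour of the eigenvalues of the $p$-Laplacian, Comm. Partial Differential Equations 14 (1989), 1059--1069.

\bibitem{GP} J.~Garc\'ia Azorero, I.~Peral Alonso, Comportement asymptotique des valeurs propres du $p$-laplacien, C. R. Acad. Sci. Paris S\'er. I Math. 307 (1988), 75--78.

\bibitem{G} M.~Gromov, Dimension, non-linear spectra and width, Lecture Notes in Math. 1317, Springer, 1988, 132--184.

\bibitem{I} V.~Ivrii, 100 years of Weyl's law, arXiv:1608.03963.

\bibitem{J} L.~Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

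\bibitem{L} M.~L.~Lapidus, Fractal drum, inverse spectral problems for elliptic operators and a partial resolution of the Weyl--Berry conjecture, Trans. Amer. Math. Soc. 325 (1991), 465--529.

\bibitem{LMN} Y.~Liokumovich, F.~C.~Marques, A.~Neves, Weyl law for the volume spectrum, Ann. of Math. 187 (2018), 933--961.

\bibitem{M} L.~Mazurowski, A Weyl law for the $p$-Laplacian, arXiv:1910.11855.

\bibitem{Mo} C.~S.~Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{PAO} K.~Perera, R.~P.~Agarwal, D.~O'Regan, Morse Theoretic Aspects of $p$-Laplacian Type Operators, Amer. Math. Soc., 2010.

\bibitem{P} G.~P\'olya, On the eigenvalues of vibrating membranes, Proc. London Math. Soc. 11 (1961), 419--433.

\bibitem{R} P.~H.~Rabinowitz, Minimax Methods in Critical Point Theory with Applications to Differential Equations, Amer. Math. Soc., 1986.

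\bibitem{S} R.~Seeley, An estimate near the boundary for the spectral function of the Laplace operator, Amer. J. Math. 102 (1980), 869--902.

\bibitem{W} M.~Willem, Minimax Theorems, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
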